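\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}

\title{Totally geodesic submanifolds and positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive Ricci curvature, intermediate Ricci curvature, totally geodesic submanifolds, isometric embeddings, stable minimal submanifolds}
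\subjclass[2020]{53C20, 53C21, 53C40, 53C42}

\begin{document}

\begin{abstract}
We show that a strict lower bound on the $k$-th intermediate Ricci curvature does not restrict totally geodesic submanifolds of dimension $d<k$. Every strictly short embedding of a closed Riemannian $d$-manifold can be approximated by an isometric, totally geodesic embedding, after a $C^{0,\alpha}$-small change of the ambient metric that preserves the curvature bound. If $d\geq2$, the image can also be made strictly stable. For Ricci curvature this covers all codimensions greater than one. In particular, every closed Riemannian manifold of dimension $d\geq 2$ is a strictly stable, totally geodesic submanifold of an almost round $2d$-sphere with $\Ric>2d-1$. The condition $d<k$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Totally geodesic and minimal submanifolds are among the main tools in the study of positive curvature. In positive sectional curvature they are constrained by Frankel's intersection theorem \cite{Fr61} and Wilking's connectedness lemma \cite{Wi03}. In positive Ricci curvature there are similar constraints on hypersurfaces \cite{Fr66}. The following conditions interpolate between these two settings.

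\begin{definition}
Let $(M^n,g)$ be a Riemannian manifold and let $1\leq k\leq n-1$. For an orthonormal frame $\sigma=(v_0,\dots,v_k)$ in a tangent space of $M$, the \emph{$k$-th intermediate Ricci curvature} is
\[ \Ric_k(\sigma)=\sum_{i=1}^k\sec(v_0,v_i). \]
We write $\Ric_k>\kappa$ if $\Ric_k(\sigma)>\kappa$ for all such frames.
\end{definition}

Thus $\Ric_1$ is sectional curvature and $\Ric_{n-1}$ is Ricci curvature. Much of the comparison geometry of a $d$-dimensional submanifold has been extended to lower bounds on $\Ric_k$. Examples are the focal radius estimates of Guijarro--Wilhelm \cite{GW18}, the volume estimates of Chahine \cite{Ch20}, and the Sobolev inequalities of Ma--Wu \cite{MW23} and Kwong--Lee--Ricci \cite{KLR26}. All of these require at least $k\leq d$. For Ricci curvature they therefore give no information in codimension two or more. This leads to the following questions.

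\begin{question}\label{Q:realise}
Let $M$ be a closed manifold that admits a metric of $\Ric>0$, or more generally of $\Ric_k>0$. Which Riemannian manifolds of dimension $d<k$ occur as totally geodesic submanifolds for some such metric on $M$, and in which isotopy classes?
\end{question}

\begin{question}\label{Q:stable}
Can a sphere with $\Ric\geq n-1$ and almost maximal volume contain a closed stable minimal submanifold? If so, which manifolds occur?
\end{question}

For Question \ref{Q:realise} there is no local obstruction in the Ricci case. Every closed Riemannian manifold is a totally geodesic hypersurface of an incomplete manifold of $\Ric>0$, see Maximo--Reiser--Semola \cite[Lemma 2.1]{MRS25}. The difficulty is to insert a local model into a given closed manifold. The usual tool for this is the deformation theorem of Gao--Yau \cite{GY86} and Wraith \cite{Wr02}, see also \cite{RW23} for $\Ric_k$ and B\"ar--Hanke \cite{BH22} for general open conditions. It requires the two metrics to have the same $1$-jet along the submanifold, so it changes neither the induced metric nor the second fundamental form.

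Question \ref{Q:stable} is the Ricci curvature counterpart of a conjecture of Lawson and Simons \cite{LS73}. They showed that the round sphere has no stable minimal submanifolds of positive dimension and codimension, and conjectured the same for simply-connected, strictly quarter-pinched manifolds. For hypersurfaces in a sphere, stability is already excluded by $\Ric>0$.

To our knowledge both questions have been open. In this article we show that the situation for $d<k$ is entirely flexible.

We fix $\kappa\in\R$ and $\alpha\in(0,1)$. Let $(M,g)$ have $\Ric_k>\kappa$, let $U\subseteq M$ be open and relatively compact, and let $\varepsilon>0$. We call a smooth metric $\bar g$ on $M$ a \emph{$(U,\varepsilon)$-perturbation} of $g$ if it has $\Ric_k>\kappa$, equals $g$ outside a compact subset of $U$, and satisfies $\|\bar g-g\|_{C^{0,\alpha}}<\varepsilon$. Our first result removes the hypothesis on first derivatives from the deformation theorem.

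\begin{theoremAlph}\label{T:deform}
Let $(M^n,g)$ have $\Ric_k>\kappa$ and let $K^d\subseteq M$ be a closed submanifold with $d<k$. Let $g_1$ be a metric of $\Ric_k>\kappa$ defined near $K$ that equals $g$ on $T_xM$ for all $x\in K$. Then for all $U\supseteq K$ and $\varepsilon>0$ there is a $(U,\varepsilon)$-perturbation of $g$ that equals $g_1$ near $K$.
\end{theoremAlph}

The H\"older norm cannot be replaced by the $C^1$-norm, which controls the second fundamental form. The closest earlier result we know is the deformation principle of B\"ar--Hanke \cite{BH23} for scalar curvature, which changes the second fundamental form of a boundary subject to an inequality between mean curvatures.

The proof of Theorem \ref{T:deform} compares two orders of growth. Interpolating between $g$ and $g_1$ at distance $\delta$ from $K$ creates negative curvature of order $\delta^{-1}$. We compensate for it with a conformal factor whose logarithm behaves like $-r^{1-b}$, where $r$ is the distance from $K$ and $b>0$ is small. For $d<k$ this adds a positive term of order $\delta^{-1-b}$ to $\Ric_k$. Conformal deformations by functions of a distance go back at least to Ehrlich \cite{Eh76}, and the partial convexity of $r$ that we use is of the kind studied by Sha \cite{Sh86} and Wu \cite{Wu87}.

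Next we prescribe the induced metric. An embedding $f\colon(K,h)\to(M,g)$ is \emph{strictly short} if $h-f^*g$ is positive definite.

\begin{theoremAlph}\label{T:embed}
Let $(M^n,g)$ have $\Ric_k>\kappa$, let $(K^d,h)$ be a closed Riemannian manifold with $d<k$, and let $f\colon K\to M$ be a strictly short embedding. Then for all $U\supseteq f(K)$ and $\varepsilon>0$ there are a $(U,\varepsilon)$-perturbation $\bar g$ of $g$ and a smooth embedding $\bar f\colon K\to U$ such that
\begin{enumerate}
\item $\bar f$ is isotopic to $f$ and uniformly $\varepsilon$-close to $f$,
\item $\bar f^*\bar g=h$,
\item $\bar f(K)$ is totally geodesic in $(M,\bar g)$.
\end{enumerate}
More generally, suppose that $(K,h)$ is a Riemannian submanifold of a possibly incomplete manifold $(N^n,g_N)$ of $\Ric_k>\kappa$, with normal bundle isomorphic to that of $f$. Then, in place of (3), we can arrange that $\bar f$ extends to an isometry between neighbourhoods of $K$ in $(N,g_N)$ and of $\bar f(K)$ in $(M,\bar g)$.
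\end{theoremAlph}

When $\kappa=0$, every embedding becomes strictly short after scaling $g$ down. Hence Theorem \ref{T:embed} answers Question \ref{Q:realise}: every Riemannian metric occurs, in every isotopy class of embeddings.

The proof uses the decomposition into primitive metrics and the spirals from Nash's $C^1$-embedding theorem \cite{Na54}. Nash needs infinitely many spirals, since each one leaves an error. We apply Theorem \ref{T:deform} before each spiral to make the ambient metric rotationally symmetric. The error then does not oscillate and can be absorbed into the ambient metric, so finitely many steps suffice.

A closed minimal submanifold is \emph{strictly stable} if the second variation of volume is positive definite on normal fields.

\begin{theoremAlph}\label{T:stable}
If $d\geq2$, then, in addition to (1)--(3) in Theorem \ref{T:embed}, we can arrange that $\bar f(K)$ is strictly stable.
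\end{theoremAlph}

Here the stability comes from the holonomy of the normal bundle, as it does for the stable tori of Fraser--Schoen \cite{FS23}. We obtain the following answer to Question \ref{Q:stable}.

\begin{corollaryAlph}\label{C:sphere}
Let $(K^d,h)$ be a closed Riemannian manifold that embeds smoothly into $S^n$, where $2\leq d\leq n-2$. Then there are metrics on $S^n$ with $\Ric_{d+1}>d+1$, and hence $\Ric>n-1$, that are arbitrarily $C^{0,\alpha}$-close to the unit round metric and contain $(K,h)$ as a strictly stable, totally geodesic submanifold. The isotopy class of the embedding can be prescribed.
\end{corollaryAlph}

By Whitney's embedding theorem one can always take $n=2d$. For example, every closed hyperbolic surface, at any scale, is strictly stable and totally geodesic in an almost round $4$-sphere of $\Ric>3$.

The proof of Theorem \ref{T:deform} also works in families. Let $\mathcal R(M)$ be the space of metrics of $\Ric_k>\kappa$ on $M$ with the $C^\infty$-topology, and let $\mathcal R(M,K)$ be the subspace of metrics for which $K$ is totally geodesic.

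\begin{corollaryAlph}\label{C:spaces}
If $M$ is closed and $K^d\subseteq M$ is a closed submanifold with $d<k$, then the inclusion $\mathcal R(M,K)\hookrightarrow\mathcal R(M)$ is a weak homotopy equivalence.
\end{corollaryAlph}

Theorems \ref{T:deform} and \ref{T:embed} fail whenever $k\leq d\leq n-1$, see Proposition \ref{P:sharp}. We do not determine which totally geodesic submanifolds occur in that range when large changes of the metric are allowed, and we make no claim about stability for $d=1$.

Section \ref{S:prelim} contains the curvature formulae we need. Theorem \ref{T:deform} and Corollary \ref{C:spaces} are proved in Section \ref{S:deform}, Theorem \ref{T:embed} in Section \ref{S:embed}, and Theorem \ref{T:stable} in Section \ref{S:stable}. Section \ref{S:spheres} treats spheres and sharpness. In Appendix \ref{A:other} we extend Theorems \ref{T:deform} and \ref{T:embed} to other curvature conditions, including positive isotropic curvature.

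\section{Preliminaries}\label{S:prelim}

A closed manifold or submanifold is compact and has no boundary. Our sign convention is $\sec(v,w)=R(v,w,w,v)$ for orthonormal $v,w$. We identify symmetric bilinear forms with self-adjoint endomorphisms and write $\|S\|$ for the operator norm.

\subsection{Conformal changes}

For an orthonormal frame $\sigma=(v_0,\dots,v_k)$ and a symmetric bilinear form $S$ we set
\[ T_\sigma(S)=kS(v_0,v_0)+\sum_{i=1}^kS(v_i,v_i). \]

\begin{lemma}\label{L:conformal}
Let $\sigma$ be an orthonormal $(k+1)$-frame in $(M^n,g)$ and let $d<k$.
\begin{enumerate}
\item We have $|T_\sigma(S)|\leq2k\|S\|$, and $0\leq T_\sigma(\omega\otimes\omega)\leq k|\omega|^2$ for every covector $\omega$.
\item If $P$ is an orthogonal projection of rank at least $n-d-1$, then $T_\sigma(P)\geq1$.
\item For a smooth function $u$ and $\bar g=e^{-2u}g$ we have
\[ e^{-2u}\,\Ric_k^{\bar g}(e^u\sigma)\geq\Ric_k^g(\sigma)+T_\sigma(\Hess^g u)-k|du|_g^2, \]
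with equality at critical points of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), note that $(n-d-1)+(k+1)>n$, so the span of $\sigma$ contains a unit vector in the image of $P$. Since $P\geq0$, the trace of $P$ over this span is at least $1$, and $T_\sigma(P)$ is at least this trace. Item (3) follows by summing the standard formula
\begin{equation}\label{EQ:conf}
e^{-2u}\sec^{\bar g}(v,w)=\sec^g(v,w)+\Hess^gu(v,v)+\Hess^gu(w,w)+du(v)^2+du(w)^2-|du|_g^2,
\end{equation}
which holds for $g$-orthonormal $v,w$, see \cite[Theorem 1.159]{Be87}.
\end{proof}

\subsection{Metrics on a vector bundle}

Let $\pi\colon E\to K$ be a Euclidean vector bundle of rank $n-d$ over a closed Riemannian manifold $(K^d,h)$, and let $\nabla$ be a metric connection on $E$. In a local orthonormal trivialisation with fibre coordinate $y$ and connection form $A$ we write $Dy=dy+Ay$. The quadratic form $|Dy|^2$ on $TE$ does not depend on the trivialisation. For $\mu,\Lambda\geq0$ we define a metric on $E$ by
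\[ g_{\nabla,\mu,\Lambda}=e^{-\mu|y|^2}\left(\pi^*h+e^{-\Lambda|y|^2}|Dy|^2\right). \]
For every section $s$ of $E$ we then have
\begin{equation}\label{EQ:pullback}
s^*g_{\nabla,\mu,\Lambda}=e^{-\mu|s|^2}\left(h+e^{-\Lambda|s|^2}\langle\nabla_{\cdot}\, s,\nabla_{\cdot}\, s\rangle\right).
\end{equation}
We identify $K$ with the zero section and decompose vectors along $K$ as $v=v^\top+v^\perp$. We set $\sec^h=0$ if $d\leq1$.

\begin{lemma}\label{L:model}
The metric $g_{\nabla,\mu,\Lambda}$ has the following properties.
\begin{enumerate}
\item $K$ is totally geodesic, with induced metric $h$ and normal connection $\nabla$.
\item If $v$ is a unit vector tangent to $K$ and $w$ is a unit normal vector, then $\sec(v,w)=\mu$.
\item Suppose $d<k$ and $\mu>\kappa+k\max|\sec^h|$. Then for every $\nabla$ there is $\Lambda$ such that $\Ric_k>\kappa$ near $K$.
\end{enumerate}
\end{lemma}

It will matter in Section \ref{S:stable} that the condition on $\mu$ does not involve $\nabla$.

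\begin{proof}
The zero section is the fixed point set of the isometry $y\mapsto-y$, so it is totally geodesic. Fix $x_0\in K$. Choose normal coordinates $x^i$ for $h$ at $x_0$ and a trivialisation with $A(x_0)=0$. The metric $g_0=g_{\nabla,0,0}$ has coefficients
\[ (g_0)_{ij}=h_{ij}+\langle A_iy,A_jy\rangle,\qquad (g_0)_{ia}=(A_iy)_a,\qquad (g_0)_{ab}=\delta_{ab}, \]
where $a,b$ are fibre indices. Their first derivatives vanish at $(x_0,0)$. The same holds for $g_{\nabla,\mu,\Lambda}$, which has the same $1$-jet along $K$. So the Christoffel symbols vanish at this point, and (1) follows.

At $(x_0,0)$ the curvature tensor $R^0$ of $g_0$ satisfies
\[ R^0(\partial_i,\partial_a,\partial_a,\partial_i)=\partial_i\partial_a(g_0)_{ia}-\tfrac12\partial_a^2(g_0)_{ii}-\tfrac12\partial_i^2(g_0)_{aa}=0, \]
because $A_i$ is skew-symmetric and vanishes at $x_0$. Components of $R^0$ with exactly one normal entry vanish by the symmetry $y\mapsto-y$. Together with the Gauss equation, this gives
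\begin{equation}\label{EQ:R0}
R^0(v,w,w,v)=R^h(v,w^\top,w^\top,v)\qquad\text{for all }v\in T_{x_0}K,\ w\in T_{x_0}E.
\end{equation}

If two metrics have vanishing first derivatives and the same value at a point, then the difference of their curvature tensors there is a linear function of the difference of their second derivatives. We have $g_{\nabla,0,\Lambda}-g_0=-\Lambda|y|^2|dy|^2+O(|y|^3)$. The difference of the curvature tensors is therefore the curvature tensor of $\R^d\times(\R^{n-d},e^{-\Lambda|y|^2}|dy|^2)$ at the origin. By \eqref{EQ:conf}, the second factor has sectional curvature $2\Lambda$ there. Applying \eqref{EQ:conf} once more with $u=\frac\mu2|y|^2$, we find that along $K$ the metric $g_{\nabla,\mu,\Lambda}$ satisfies
\begin{equation}\label{EQ:model}
\sec(v,w)=R^0(v,w,w,v)+\mu\left(|v^\perp|^2+|w^\perp|^2\right)+2\Lambda|v^\perp\wedge w^\perp|^2
\end{equation}
for orthonormal $v,w$. With \eqref{EQ:R0}, this proves (2).

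Let $P^\perp$ be the projection onto the normal space. For frames $\sigma$ along $K$, equation \eqref{EQ:model} gives
\[ \Ric_k(\sigma)=\Ric_k^{g_0}(\sigma)+\mu T_\sigma(P^\perp)+2\Lambda Q(\sigma),\qquad Q(\sigma)=\sum_{i=1}^k|v_0^\perp\wedge v_i^\perp|^2. \]
Suppose $Q(\sigma)=0$. Then $v_0^\perp=0$, since otherwise all $k+1$ vectors of $\sigma$ would lie in $TK\oplus\R v_0^\perp$, which has dimension $d+1\leq k$. By \eqref{EQ:R0} and Lemma \ref{L:conformal}(2), the first two terms then add up to at least $\mu-k\max|\sec^h|>\kappa$. The space of frames along $K$ is compact, so the sum of these two terms exceeds $\kappa$ on $\{Q<q_0\}$ for some $q_0>0$. On $\{Q\geq q_0\}$ we obtain $\Ric_k>\kappa$ by taking $\Lambda$ large. Hence $\Ric_k>\kappa$ along $K$, and by continuity near $K$.
\end{proof}

\section{Deformations along a submanifold}\label{S:deform}

\begin{proof}[Proof of Theorem \ref{T:deform}]
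Let $r$ be the $g$-distance from $K$ and let $B_t=\{r\leq t\}$. Choose $R\in(0,1)$ and $\eta>0$ such that $B_R\subseteq U$ is a compact tubular neighbourhood on which $g$ and $g_1$ are both defined and have $\Ric_k\geq\kappa+2\eta$. Fix a smooth non-decreasing function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The construction depends on two small parameters $\tau$ and $\delta$. All constants $C$, and all constants implicit in $O(\cdot)$, are independent of both.

\emph{Step 1: Interpolation.} For $0<\delta<R/4$ we define
\[ g_\delta=g_1+\chi\left(\tfrac{r}{2\delta}\right)(g-g_1) \]
on $B_R$, and $g_\delta=g$ elsewhere. This is a smooth metric that equals $g_1$ on $B_{2\delta}$ and $g$ outside $B_{4\delta}$. By hypothesis $|g-g_1|\leq Cr$. Since also $|\Hess^gr|\leq C/r$, we obtain
\begin{equation}\label{EQ:gdelta}
|g_\delta-g|\leq C\min\{r,\delta\},\qquad|\nabla^gg_\delta|\leq C,\qquad|(\nabla^g)^2g_\delta|\leq C\delta^{-1}.
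\end{equation}
Thus the Levi-Civita connections of $g_\delta$ and $g$ differ by a uniformly bounded tensor. Moreover, on $B_R$ we have
\begin{equation}\label{EQ:loss}
\Ric_k^{g_\delta}\geq\begin{cases}-C\delta^{-1},&2\delta\leq r\leq4\delta,\\ \kappa+2\eta,&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2: The Hessian of $r$.} The function $\rho=\frac12r^2$ is smooth on $B_R$, and along $K$ its Hessian is the projection onto the normal space. Hence $\Hess^g\rho$ has $d$ eigenvalues of size $O(r)$ and $n-d$ eigenvalues of the form $1+O(r)$. For $r>0$ the $g$-gradient of $r$ is an eigenvector with eigenvalue $1$. It follows that $\Hess^g\rho-dr\otimes dr$ has $d+1$ eigenvalues of size $O(r)$ and $n-d-1$ eigenvalues of the form $1+O(r)$.

Since $|d\rho|_g=r$, the bound on the difference of the connections gives
\[ r\,\Hess^{g_\delta}r=\Hess^{g_\delta}\rho-dr\otimes dr=\Hess^g\rho-dr\otimes dr+O(r). \]
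As $g_\delta=g+O(r)$, the eigenvalues of this form with respect to $g_\delta$ have the same description. It therefore differs by $O(r)$ from a $g_\delta$-orthogonal projection of rank $n-d-1$. By Lemma \ref{L:conformal}(1) and (2), there is $R_0\in(0,R/2)$, independent of $\delta$, such that
\begin{equation}\label{EQ:convex}
T_\sigma(\Hess^{g_\delta}r)\geq\frac{3}{4r}\qquad\text{and}\qquad|dr|_{g_\delta}^2\leq2
\end{equation}
for $0<r\leq R_0$ and all $g_\delta$-orthonormal frames $\sigma$. From now on we assume $\delta<R_0/4$.

\emph{Step 3: The conformal factor.} Set $b=\min\{\frac1{8k},1-\alpha\}$ and
\[ F(t)=\int_0^t\chi\left(\tfrac s\delta\right)s^{-b}\,ds,\qquad t\in[0,1]. \]
Then $F=0$ on $[0,\delta]$ and $F'(t)=t^{-b}$ for $t\geq2\delta$. Since $\chi$ is non-decreasing, we also have
\begin{equation}\label{EQ:F}
0\leq F\leq2,\qquad0\leq tF'(t)\leq1,\qquad F''(t)\geq-b\,\frac{F'(t)}{t}.
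\end{equation}
For $0<\tau\leq\frac1{8k}$ we define
\[ u=\tau\left(1-\chi\left(\tfrac r{R_0}\right)\right)F(r),\qquad\bar g=e^{-2u}g_\delta, \]
where $u$ is extended by zero. The metric $\bar g$ is smooth. It equals $g_1$ on $B_\delta$ and $g$ outside $B_{2R_0}$.

For $0<r\leq R_0$ we have $\Hess^{g_\delta}u=\tau F'\,\Hess^{g_\delta}r+\tau F''\,dr\otimes dr$. Using \eqref{EQ:convex}, \eqref{EQ:F} and Lemma \ref{L:conformal}(1), we obtain
\[ T_\sigma(\Hess^{g_\delta}u)-k|du|_{g_\delta}^2\geq\frac{\tau F'}{r}\left(\frac34-2kb-2k\tau rF'\right)\geq\frac{\tau F'}{4r}\geq0. \]
For $R_0\leq r\leq2R_0$ we have $g_\delta=g$, and the $C^2$-norm of $u$ on this region is at most $C\tau$. Hence Lemma \ref{L:conformal}(3) and \eqref{EQ:loss} show that on $B_{2R_0}$
\begin{equation}\label{EQ:final}
e^{-2u}\,\Ric_k^{\bar g}\geq\begin{cases}-C\delta^{-1}+\frac\tau4(4\delta)^{-1-b},&2\delta\leq r\leq4\delta,\\ \kappa+2\eta-C\tau,&\text{otherwise.}\end{cases}
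\end{equation}

\emph{Step 4: Choice of parameters.} We first choose $\tau$ so small that the second line of \eqref{EQ:final} is at least $\kappa+\eta$, and that $e^{t}(\kappa+\eta)>\kappa$ for all $t\in[0,4\tau]$. Since $b>0$, we can then choose $\delta$ so small that the first line is also at least $\kappa+\eta$. As $0\leq u\leq2\tau$, the metric $\bar g$ has $\Ric_k>\kappa$.

It remains to estimate $\bar g-g$. From $0\leq F'(t)\leq t^{-b}$ and $\alpha\leq1-b$ we get $\|u\|_{C^{0,\alpha}}\leq C\tau$. The first two bounds in \eqref{EQ:gdelta} give $\|g_\delta-g\|_{C^{0,\alpha}}\leq C\delta^{1-\alpha}$. Hence $\|\bar g-g\|_{C^{0,\alpha}}\leq C(\tau+\delta^{1-\alpha})$, which is less than $\varepsilon$ if $\tau$ and $\delta$ are chosen small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:spaces}]
Let $p\mapsto g_p$ be a continuous map $(D^m,\partial D^m)\to(\mathcal R(M),\mathcal R(M,K))$, where $m\geq0$. We have to deform it, through maps of pairs, to a map with image in $\mathcal R(M,K)$.

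Let $r_p$ be the $g_p$-distance from $K$. Let $\iota_p$ be the involution near $K$ that corresponds to $y\mapsto-y$ under the normal exponential map of $g_p$. On a neighbourhood of $K$ independent of $p$ we define
\[ g_{p,t}=\begin{cases}e^{-t\mu r_p^2}\,g_p,&t\in[0,1],\\ e^{-\mu r_p^2}\left(g_p+\frac{t-1}2(\iota_p^*g_p-g_p)\right),&t\in[1,2].\end{cases} \]
All these metrics equal $g_p$ along $K$. By Lemma \ref{L:conformal}, along $K$ the conformal factor increases $\Ric_k$ by at least $t\mu$ in the first line and by at least $\mu$ in the second. So for $\mu$ large they all have $\Ric_k>\kappa$ on a common neighbourhood of $K$.

The submanifold $K$ is totally geodesic for $g_{p,2}$, since $\iota_p$ is an isometry of this metric. Among metrics that agree along $K$, the second fundamental form depends affinely on the metric. Hence for $p\in\partial D^m$ the submanifold $K$ is totally geodesic for every $g_{p,t}$.

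We apply the construction above to the pairs $(g_p,g_{p,t})$. By compactness all constants, and then $\tau$ and $\delta$, can be chosen independently of $(p,t)$. This gives a continuous family $\bar g_{p,t}\in\mathcal R(M)$ with $\bar g_{p,t}=g_{p,t}$ near $K$. For $t=0$ the interpolation in Step 1 is trivial, so $\bar g_{p,0}=e^{-2u}g_p$ and the second line of \eqref{EQ:final} holds on all of $B_{2R_0}$. We can therefore connect $\bar g_{p,0}$ to $g_p$ within $\mathcal R(M)$ by decreasing $\tau$ to $0$, which does not change the metric near $K$. Concatenating the two homotopies proves the claim.
\end{proof}

\section{Isometric embeddings}\label{S:embed}

We first add a single primitive term to the induced metric.

\begin{proposition}\label{P:spiral}
Let $(M^n,g)$ have $\Ric_k>\kappa$ and let $f\colon K^d\to M$ be an embedding of a closed manifold with $d<k$. Let $a,\psi\in C^\infty(K)$, where $a$ has compact support in an open coordinate ball. Then for all $U\supseteq f(K)$ and $\varepsilon>0$ there are a $(U,\varepsilon)$-perturbation $\bar g$ of $g$ and an embedding $\bar f\colon K\to U$, isotopic and uniformly $\varepsilon$-close to $f$, such that
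\[ \bar f^*\bar g=f^*g+a^2d\psi^2. \]
\end{proposition}

\begin{proof}
Let $\gamma=f^*g$ and let $\pi\colon E\to K$ be the normal bundle of $f$. Its rank is at least $2$, since $d<k\leq n-1$. Over the coordinate ball we choose an orthonormal frame $e_1,\dots,e_{n-d}$ of $E$. We then choose a metric connection $\nabla$ on $E$ for which this frame is parallel near the support of $a$.

By Lemma \ref{L:model}(3), applied to the base $(K,\gamma)$, there are $\mu$ and $\Lambda$ such that $g_{\nabla,\mu,\Lambda}$ has $\Ric_k>\kappa$ near the zero section. We identify a neighbourhood of the zero section with a neighbourhood of $f(K)$ by the normal exponential map of $g$. Then $g_{\nabla,\mu,\Lambda}$ equals $g$ along $f(K)$. Theorem \ref{T:deform} provides a $(U,\frac\varepsilon2)$-perturbation $g'$ of $g$ that equals $g_{\nabla,\mu,\Lambda}$ on a tubular neighbourhood $V\subseteq U$ of $f(K)$. We fix a smooth function $\zeta$ with compact support in $V$ that equals $1$ near $f(K)$.

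For $\lambda>0$ consider Nash's spiral, which is the smooth section
\[ s_\lambda=\frac a\lambda\bigl(\cos(\lambda\psi)e_1+\sin(\lambda\psi)e_2\bigr) \]
of $E$. For $\lambda$ large it takes values in $\{\zeta=1\}$ and is uniformly $\varepsilon$-close to $f$. The sections $ts_\lambda$, $t\in[0,1]$, form an isotopy of embeddings from $f$ to $s_\lambda$. By \eqref{EQ:pullback},
\[ s_\lambda^*g'=e^{-\mu a^2/\lambda^2}\left(\gamma+e^{-\Lambda a^2/\lambda^2}\left(a^2d\psi^2+\lambda^{-2}da^2\right)\right). \]
This expression contains no oscillating term. Therefore the error
\[ q_\lambda=\gamma+a^2d\psi^2-s_\lambda^*g' \]
converges to $0$ in $C^\infty$ as $\lambda\to\infty$.

We set $\bar g=g'+\zeta\,\pi^*q_\lambda$ and $\bar f=s_\lambda$. Neither $g'$ nor $\zeta$ depends on $\lambda$. So $\bar g$ converges smoothly to $g'$ and agrees with it outside a fixed compact set. For $\lambda$ large, $\bar g$ is thus a $(U,\varepsilon)$-perturbation of $g$. Finally, $\pi\circ s_\lambda=\mathrm{id}_K$ gives
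\[ \bar f^*\bar g=s_\lambda^*g'+q_\lambda=\gamma+a^2d\psi^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:embed}]
Following Nash \cite{Na54}, we write the positive definite form $h-f^*g$ as a finite sum
\[ h-f^*g=\sum_{j=1}^ma_j^2\,d\psi_j^2, \]
where $a_j,\psi_j\in C^\infty(K)$ and each $a_j$ is supported in a coordinate ball. To see that this is possible, note that any positive definite form on $\R^d$ is a combination, with positive coefficients, of a basis of the symmetric forms consisting of squares of linear forms. (Some positive definite form has this property, and $GL(d,\R)$ acts transitively on such forms.) In a chart the coefficients remain positive near a given point. The local decompositions are then combined using a partition of unity of the form $\sum\theta_i^2=1$.

We apply Proposition \ref{P:spiral} $m$ times with sufficiently small tolerances. This gives a $(U,\frac\varepsilon2)$-perturbation $g'$ of $g$ and an embedding $\bar f\colon K\to U$ that satisfies (1) and $\bar f^*g'=h$.

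Now let $(N,g_N)$ be as in the last part of the theorem. Since $\bar f$ is isotopic to $f$, its normal bundle is isomorphic to that of $K$ in $N$. By polar decomposition, the isomorphism can be chosen to be a fibrewise isometry. Composing it with the two normal exponential maps gives a diffeomorphism $\Phi$ from a neighbourhood of $K$ in $N$ onto a neighbourhood of $\bar f(K)$ in $M$. It extends $\bar f$, and its differential is an isometry at every point of $K$. Thus $\Phi_*g_N$ equals $g'$ along $\bar f(K)$. By Theorem \ref{T:deform}, there is a $(U,\frac\varepsilon2)$-perturbation $\bar g$ of $g'$ that equals $\Phi_*g_N$ near $\bar f(K)$. This proves the last part of the theorem.

To obtain (3), let $E$ be the normal bundle of $f$. We take for $(N,g_N)$ a neighbourhood of the zero section in $(E,g_{\nabla,\mu,\Lambda})$, with base metric $h$ and parameters as in Lemma \ref{L:model}(3).
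\end{proof}

\section{Stable submanifolds}\label{S:stable}

In the metrics of Lemma \ref{L:model}, the mixed curvature $\mu$ contributes negatively to the second variation. We overcome this by the choice of the connection.

\begin{lemma}\label{L:gap}
Let $E$ be a Euclidean vector bundle of rank $c\geq2$ over a closed Riemannian manifold $(K^d,h)$ with $d\geq2$. For every $L>0$ there is a metric connection $\nabla$ on $E$ such that all sections $s$ satisfy
\[ \int_K|\nabla s|^2\geq L\int_K|s|^2. \]
\end{lemma}

\begin{proof}
Let $D\subseteq\R^d$ be the open unit ball and let $D_1,\dots,D_{c-1}\subseteq D$ be disjoint closed balls. Let $\omega_j$ be a $1$-form supported in the interior of $D_j$ with $d\omega_j\not\equiv0$. Let $J_j\in\mathfrak{so}(c)$ generate the rotations of the $(j,j+1)$-coordinate plane. We consider the connection $\nabla^0=d+\sum_j\omega_jJ_j$ on $D\times\R^c$.

This connection has no non-zero parallel section. Indeed, a parallel section $s$ equals a constant $s_0$ on the connected set $D\setminus\bigcup_jD_j$. On $D_j$ the function $|J_js|$ is constant. It vanishes where $d\omega_j\neq0$, because the curvature $d\omega_j\,J_j$ annihilates $s$. Hence $J_js_0=0$ for all $j$, so $s_0=0$ and $s=0$. By Rellich's compactness theorem, there is therefore a constant $C_0$ such that
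\begin{equation}\label{EQ:ball}
\int_D|s|^2\leq C_0\int_D|\nabla^0s|^2\qquad\text{for all }s\in H^1(D;\R^c).
\end{equation}

For small $\delta>0$ let $\{p_i\}$ be a maximal $3\delta$-separated subset of $K$. The balls $B_\delta(p_i)$ have disjoint closures. The balls $B_{3\delta}(p_i)$ cover $K$, with multiplicity bounded independently of $\delta$. We identify $B_\delta(p_i)$ with $D$ by rescaled normal coordinates, trivialise $E$ orthonormally over a slightly larger ball, and use the connection $\nabla^0$ there. By a partition of unity, these connections extend to a metric connection $\nabla$ on $E$. After scaling, \eqref{EQ:ball} gives
\[ \int_{B_\delta(p_i)}|s|^2\leq C\delta^2\int_{B_\delta(p_i)}|\nabla s|^2, \]
where $C$ is independent of $\delta$ and $i$. The Poincar\'e inequality for the function $|s|$, together with Kato's inequality $|d|s||\leq|\nabla s|$, gives
\[ \int_{B_{3\delta}(p_i)}|s|^2\leq C\int_{B_\delta(p_i)}|s|^2+C\delta^2\int_{B_{3\delta}(p_i)}|\nabla s|^2. \]
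Combining the two estimates and summing over $i$, we obtain $\int_K|s|^2\leq C\delta^2\int_K|\nabla s|^2$. The claim follows for $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Let $E$ be the normal bundle of $f$. We choose the parameters of the model metric in the following order. First we fix $\mu>0$ with $\mu>\kappa+k\max|\sec^h|$. Next we choose $\nabla$ by Lemma \ref{L:gap} with $L=d\mu+1$. Finally we choose $\Lambda$ by Lemma \ref{L:model}(3), so that $g_{\nabla,\mu,\Lambda}$ has $\Ric_k>\kappa$ on a neighbourhood $N$ of the zero section.

By Lemma \ref{L:model}(1) and (2), the zero section is totally geodesic, and its second variation in the direction of a normal field $s$ is
\[ \int_K\Bigl(|\nabla s|^2-\sum_{i=1}^dR(v_i,s,s,v_i)\Bigr)=\int_K\left(|\nabla s|^2-d\mu|s|^2\right)\geq\int_K|s|^2. \]
Here $(v_i)$ is a local orthonormal frame of $K$. Hence $K$ is strictly stable in $N$. The last part of Theorem \ref{T:embed} now gives the result.
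\end{proof}

\section{Almost round spheres}\label{S:spheres}

By averaging over subsets of a frame, $\Ric_k>k$ implies $\Ric_l>l$ for all $l$ with $k\leq l\leq n-1$.

\begin{proof}[Proof of Corollary \ref{C:sphere}]
Let $g$ be the round metric of radius slightly less than $1$. It has $\Ric_{d+1}>d+1$. A given embedding of $K$ into $S^n$ misses a point, so we can shrink it by dilations in a stereographic chart until it is strictly short. This does not change its isotopy class. We now apply Theorems \ref{T:embed} and \ref{T:stable} with $k=\kappa=d+1$.
\end{proof}

The sharpness of the hypothesis $d<k$ follows from a classical second variation argument, compare \cite{GW18}.

\begin{proposition}\label{P:sharp}
Let $1\leq k\leq d\leq n-1$. Then the conclusions of Theorems \ref{T:deform} and \ref{T:embed} fail for a round sphere $M=S^n$ and $K=S^d$.
\end{proposition}

\begin{proof}
Let $\bar g$ be a metric of $\Ric_k>k$ on $S^n$ and let $\Sigma^d$ be a closed minimal submanifold. We claim that every point has distance less than $\frac\pi2$ from $\Sigma$. Let $c\colon[0,L]\to S^n$, $L>0$, be a shortest unit speed geodesic from $\Sigma$ to a given point. Extend an orthonormal basis of $T_{c(0)}\Sigma$ to parallel fields $E_1,\dots,E_d$ along $c$. We sum the second variations of length for the fields $\cos(\frac{\pi t}{2L})E_i$. The boundary terms add up to a component of the mean curvature, which vanishes. Since $\Ric_d>d$, we obtain
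\[ 0\leq\int_0^L\Bigl(\frac{d\pi^2}{4L^2}\sin^2\bigl(\tfrac{\pi t}{2L}\bigr)-\cos^2\bigl(\tfrac{\pi t}{2L}\bigr)\sum_{i=1}^d\sec(c',E_i)\Bigr)dt<\frac{dL}2\Bigl(\frac{\pi^2}{4L^2}-1\Bigr). \]
This proves the claim.

Now let $g$ be round of radius $\frac9{10}$, let $\kappa=k$, and let $U$ be a $g$-ball of radius $\frac12$. The antipode of its centre has distance greater than $2$ from $U$. By the claim, for small $\varepsilon$ no $(U,\varepsilon)$-perturbation of $g$ has a closed minimal $d$-dimensional submanifold inside $U$. So the conclusion of Theorem \ref{T:embed} fails for every strictly short embedding into $U$.

For Theorem \ref{T:deform}, let $K\subseteq U$ be a round $d$-sphere of radius $\varrho<1$. Using normal exponential maps, we transplant to $K$ a neighbourhood of a great $d$-sphere in the round $n$-sphere of radius $\varrho$. The resulting metric $g_1$ equals $g$ along $K$, has $\Ric_k>k$, and makes $K$ totally geodesic. So the conclusion of Theorem \ref{T:deform} fails as well.
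\end{proof}

\appendix

\section{Other curvature conditions}\label{A:other}

Let $\mathcal L$ be a non-empty, compact, $O(n)$-invariant set of linear functionals on the space of algebraic curvature tensors on $\R^n$. We say that a metric has $\mathcal L>\kappa$ if $\ell(R)>\kappa$ at every point and for every $\ell\in\mathcal L$. For a symmetric form $S$, let $\hat S$ be the algebraic curvature tensor with $\hat S(v,w,w,v)=S(v,v)+S(w,w)$ for orthonormal $v,w$. We define a symmetric matrix $A_\ell$ by $\ell(\hat S)=\tr(A_\ell S)$.

\begin{theorem}\label{T:general}
Suppose that $A_\ell$ is positive semi-definite of rank at least $d+2$ for all $\ell\in\mathcal L$. Then Theorems \ref{T:deform} and \ref{T:embed} hold for $d$-dimensional $K$, with $\Ric_k>\kappa$ replaced by $\mathcal L>\kappa$.
\end{theorem}

\begin{proof}
The hypothesis implies $n-d\geq2$. By compactness, after scaling $\mathcal L$ and $\kappa$ we may assume that every $A_\ell$ has at least $d+2$ eigenvalues that are at least $1$. Replace $k$ by the real number $\max_\ell\tr A_\ell$ and $T_\sigma(S)$ by $\tr(A_\ell S)$. Item (1) of Lemma \ref{L:conformal} remains true. So does item (2), since $(n-d-1)+(d+2)>n$. For $\bar g=e^{-2u}g$, formula \eqref{EQ:conf} gives
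\[ e^{-2u}\,\ell(R^{\bar g})=\ell(R^g)+\tr\Bigl(A_\ell\bigl(\Hess^gu+du\otimes du-\tfrac12|du|^2g\bigr)\Bigr), \]
which implies item (3).

The proof of Theorem \ref{T:deform} uses the hypothesis $d<k$ only through Lemma \ref{L:conformal}, so it applies unchanged. Section \ref{S:embed} needs in addition only that, for a given $\nabla$, some metric $g_{\nabla,\mu,\Lambda}$ satisfies the curvature condition near $K$. Along $K$, the metric $g_{\nabla,\mu,0}$ has $\ell(R)\geq\ell(R^0)+\mu$. It therefore suffices to take $\mu$ large.
\end{proof}

For isotropic curvature, $A_\ell$ is twice the projection onto a $4$-plane. So Theorem \ref{T:general} applies to curves and surfaces. Micallef and Moore \cite{MM88} showed that a manifold of positive isotropic curvature contains no stable minimal $2$-sphere. For tori we obtain the following.

\begin{corollary}
There are metrics of positive isotropic curvature on $S^4$, arbitrarily $C^{0,\alpha}$-close to the round metric, that contain a strictly stable, totally geodesic flat torus.
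\end{corollary}

\begin{proof}
Let $K=\R^2/\mathbb Z^2$ and $E=K\times\mathbb C$, with the flat connection $\nabla=d+i\pi\,dx^1$. The metric $g_{\nabla,0,0}$ is flat, so $g_{\nabla,1,0}$ has positive isotropic curvature near $K$. By Fourier expansion, $\int_K|\nabla s|^2\geq\pi^2\int_K|s|^2$. Hence the second variation $\int_K(|\nabla s|^2-2|s|^2)$ is positive definite. We apply Theorem \ref{T:general} to this model and to a small standard torus in $S^4$, whose normal bundle is trivial.
\end{proof}

\begin{thebibliography}{MRS25}

\bibitem[BH22]{BH22} C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022), 1377--1415.

\bibitem[BH23]{BH23} C.~B\"ar and B.~Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023.

\bibitem[Be87]{Be87} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

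\bibitem[Ch20]{Ch20} Y.~K. Chahine, \emph{Volume estimates for tubes around submanifolds using integral curvature bounds}, J. Geom. Anal. 30 (2020); arXiv:1810.01935.

\bibitem[Eh76]{Eh76} P.~Ehrlich, \emph{Metric deformations of curvature. I. Local convex deformations}, Geom. Dedicata 5 (1976), 1--23.

\bibitem[Fr61]{Fr61} T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. 11 (1961), 165--174.

\bibitem[Fr66]{Fr66} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

\bibitem[FS23]{FS23} A.~Fraser and R.~Schoen, \emph{Stability and largeness for minimal tori in higher codimension}, arXiv preprint, 2023.

\bibitem[GY86]{GY86} L.~Z. Gao and S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three-manifolds}, Invent. Math. 85 (1986), 637--652.

\bibitem[GW18]{GW18} L.~Guijarro and F.~Wilhelm, \emph{Focal radius, rigidity, and lower curvature bounds}, Proc. Lond. Math. Soc. 116 (2018), 1519--1552.

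\bibitem[KLR26]{KLR26} K.-K. Kwong, J.~Lee and F.~Ricci, \emph{Jacobian estimates and geometric inequalities under intermediate Ricci curvature}, arXiv:2609.13690.

\bibitem[LS73]{LS73} H.~B. Lawson and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.

\bibitem[MW23]{MW23} H.~Ma and J.~Wu, \emph{Sobolev inequalities in manifolds with nonnegative intermediate Ricci curvature}, arXiv:2303.09285.

\bibitem[MRS25]{MRS25} D.~Maximo, P.~Reiser and D.~Semola, \emph{Ricci curvature and minimal hypersurfaces with large Betti numbers}, arXiv:2507.17305.

\bibitem[MM88]{MM88} M.~Micallef and J.~D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem[Na54]{Na54} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

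\bibitem[RW23]{RW23} P.~Reiser and D.~J. Wraith, \emph{Positive intermediate Ricci curvature on connected sums}, arXiv:2310.02746.

\bibitem[Sh86]{Sh86} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

\bibitem[Wi03]{Wi03} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\bibitem[Wr02]{Wr02} D.~Wraith, \emph{Deforming Ricci positive metrics}, Tokyo J. Math. 25 (2002), 181--189.

\bibitem[Wu87]{Wu87} H.~Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\end{thebibliography}

\end{document}
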